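\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\II}{\mathrm{II}}

\title[Second derivatives without Uhlenbeck structure]{Second derivatives of minimizers\\ of degenerate integrals in dimension three,\\ without Uhlenbeck structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
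Let $u$ be a local minimizer of $\int F(Du)\,dx$ in a domain of $\R^3$, where $D^2F(z)$ is comparable with $a(|z|)\,I$ and $a$ is nondecreasing and doubling. We prove that $|D^2u|^2/|Du|$ is locally integrable, so that $u\in W^{2,2}_{\rm loc}$ whatever the order of degeneracy. No symmetry of $F$ and no continuity of $D^2F$ are required. For general integrands of $p$-growth, $W^{2,2}$ regularity was known only for $p<3$. The proof couples the Gauss--Bonnet theorem with the Green function of the linearized Monge--Amp\`ere operator of $F$, acting on the space of gradients. As applications we obtain higher integrability of the Hessian and a global estimate for the Dirichlet problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the weak differentiability of the gradient of solutions to
\begin{equation}\label{eq}
\Div(DF(Du))=0\qquad\text{in }\Omega\subseteq\R^N,
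\end{equation}
that is, of local minimizers of $\int F(Du)\,dx$, when $F$ is convex and $D^2F$ vanishes at the origin. Guarnotta and Mosconi \cite{GM} proved that the stress field $V=DF(Du)$ lies in $W^{1,2}_{\rm loc}$ as soon as the eigenvalues of $D^2F$ have bounded ratio. This freed the estimate of Cianchi and Maz'ya \cite{CM} from the Uhlenbeck structure $F=F(|z|)$. Since $DV=D^2F(Du)\,D^2u$, their theorem does not control $D^2u$ near the critical set of $u$. The corresponding question for the gradient is whether $u\in W^{2,2}_{\rm loc}$.

Suppose first that $D^2F(z)$ is comparable with $|z|^{p-2}I$. The answer is positive for $p\le2$, and for every $p$ in the plane, where $Du$ is quasiregular (see \cite{BI}). For $N\ge3$, testing the differentiated equation with powers of the derivatives of $u$ bounds the integral of $|Du|^{p-2-\beta}|D^2u|^2$ for $\beta<1$. This settles the range $p<3$ (see \cite{Ce,DS}). To our knowledge, for general $F$ and $p\ge3$ it was not known whether $D^2u$ is even an integrable function.

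More is known for radial integrands. Manfredi and Weitsman \cite{MW} showed that $p$-harmonic functions belong to $W^{2,2}_{\rm loc}$ if $p<3+2/(N-2)$; weighted and global versions are in \cite{DPZZ,HS,Sa}. Kim \cite{K1} has enlarged this range by a positive amount. In dimension three, an unrefereed manuscript of Jin, which we know only through \cite{K1,K2}, uses the curvature of the level surfaces to obtain a weighted Hessian estimate for $p$-harmonic functions with any $p$. Building on it, Kim \cite{K2} proves that $|Du|^{s/2-1}Du\in W^{1,2+\eps}_{\rm loc}$ for some $s<1$.

The $p$-Laplace equation is suited to such arguments because it prescribes the mean curvature of the level sets in terms of $D|Du|$. For a general $F$ this relation is lost: \eqref{eq} involves the whole second fundamental form, with merely measurable coefficients. We show that in dimension three the regularity holds nonetheless.

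\begin{definition}\label{def}
A function $F\in C^1(\R^3)$ with $DF\in W^{1,1}_{\rm loc}(\R^3)$ is \emph{$\Lambda$-admissible} if there is a nondecreasing $a:(0,\infty)\to(0,\infty)$ such that $a(2t)\le\Lambda\,a(t)$ for all $t>0$ and
\begin{equation}\label{H}
\Lambda^{-1}a(|z|)\,I\le D^2F(z)\le\Lambda\,a(|z|)\,I\qquad\text{for a.e. }z\in\R^3 .
\end{equation}
\end{definition}

The choice $a(t)=t^{p-2}$, $p\ge2$, gives the standard conditions of $p$-growth. Admissible integrands are quasiuniformly convex in the sense of \cite{GM}.

\subsection{Main results}
By a local minimizer we mean $u\in W^{1,1}_{\rm loc}(\Omega)$ with $F(Du)\in L^1_{\rm loc}(\Omega)$ such that $\int_BF(Du)\le\int_BF(Du+Dw)$ for all balls $B\Subset\Omega$ and all $w\in W^{1,1}_0(B)$. We set
\[
W=|Du|^{-1/2}Du .
\]
Both $W$ and the quotient $|D^2u|^2/|Du|$ are defined to be zero where $Du=0$.

\begin{theorem}\label{main}
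Let $\Omega\subseteq\R^3$ be open, $F$ be $\Lambda$-admissible and $u$ be a local minimizer. Then $W\in W^{1,2}_{\rm loc}(\Omega)$, $u\in W^{2,2}_{\rm loc}(\Omega)$, and
\begin{equation}\label{mainest}
\int_{B_R}\Big(|DW|^2+\frac{|D^2u|^2}{|Du|}\Big)\,dx\le\frac{C}{R^2}\int_{B_{2R}}|Du|\,dx
\end{equation}
for all $B_{2R}\Subset\Omega$, with $C=C(\Lambda)$.
\end{theorem}

The weight in \eqref{mainest} does not depend on the order of degeneracy, whereas the natural energy estimate controls $a(|Du|)\,|D^2u|^2$. We give two applications.

\begin{theorem}\label{higher}
Under the assumptions of Theorem \ref{main}, there is $m=m(\Lambda)>2$ such that $W\in W^{1,m}_{\rm loc}(\Omega)$ and $u\in W^{2,m}_{\rm loc}(\Omega)$.
\end{theorem}

\begin{theorem}\label{global}
Let $\Omega\subset\R^3$ be bounded, smooth and uniformly convex, let $g\in C^\infty(\partial\Omega)$ and let $F$ be $\Lambda$-admissible. The minimizer $u$ of $\int_\Omega F(Du)\,dx$ with trace $g$ belongs to $W^{2,2}(\Omega)$, and
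\[
\int_\Omega\frac{|D^2u|^2}{|Du|}\,dx\le C(\Lambda,\Omega,g).
\]
\end{theorem}

\begin{remark}
We comment on the scope of these statements.
\begin{itemize}
\item \emph{What is new.} For the $p$-Laplacian, Theorems \ref{main} and \ref{higher} are contained in \cite{K2}. Our contribution is the case of arbitrary admissible integrands, together with the principle described below.
\item \emph{What is not proved.} We do not treat $N\ge4$, nor quasiuniformly convex integrands with an arbitrary degeneracy set. Our results do not decide the $C^{p'}$ conjecture or the second-order Calder\'on--Zygmund conjecture discussed in \cite{GM}.
\item \emph{Right-hand sides.} Unlike the regularity of the stress field, Theorem \ref{main} fails if a source term is added, even a constant one. See Example \ref{rhs}.
\end{itemize}
\end{remark}

\subsection{Outline of the proofs}
Let $S=S(z)$ be a field of symmetric matrices on the space of gradients, and consider
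\begin{equation}\label{quad}
\int(\cof D^2u,\,S(Du))_2\,dx .
\end{equation}
Up to boundary terms, this integral depends on $S$ only through the distribution $\Div\Div S$. The field
\[
S=\frac{(z-q)\otimes(z-q)}{4\pi\,|z-q|^3}
\]
has $\Div\Div S=\delta_q$. For it, \eqref{quad} is a multiple of the total Gauss curvature of the level surfaces of $u-(q,x)$, integrated over all levels. By the maximum principle these surfaces have no closed components, so the Gauss--Bonnet theorem bounds their total curvature from above by boundary terms. Averaging in $q$ leads to the following principle: \emph{the integral \eqref{quad} is bounded from above by boundary terms whenever $\Div\Div S\ge0$.}

It remains to find such an $S$ for which the integrand is coercive on solutions. We take
\[
S=-G\,\cof D^2F .
\]
By \eqref{eq}, the integrand in \eqref{quad} is then $\frac12G(Du)\Tr(DV)^2$. The rows of $\cof D^2F$ are divergence free, so the sign condition becomes
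\[
-\Div(\cof D^2F\,DG)\ge0 .
\]
Thus $G$ must be a supersolution of the linearized Monge--Amp\`ere operator of $F$ (see \cite{CG}). A constant $G$ corresponds to the estimate for the stress field. We choose the Green function with pole at the origin, which is comparable with $|z|^{-1}a(|z|)^{-2}$. It cancels the degeneracy of $\Tr(DV)^2$ and leaves the weight $1/|Du|$. The operator is in divergence form, so De Giorgi's theory applies and no continuity of $D^2F$ is needed.

Pairing Gauss--Bonnet with the coarea formula on level sets is an idea of Stern \cite{St}, and its use for the Hessian of $p$-harmonic functions is due to Jin and Kim. The localization in Lemma \ref{surf} is modelled on Ilmanen's \cite{Il}. The bounds for $G$ follow the classical scheme of \cite{LSW}.

\subsection{Structure of the paper}
Section \ref{prel} collects the three ingredients: the curvature inequality, the null Lagrangians and the Green function. In Section \ref{deg} we prove Theorem \ref{main}, first for smooth integrands and then by approximation, and we discuss examples. Section \ref{app} contains the proofs of Theorems \ref{higher} and \ref{global}.

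\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item[-] For matrices, $(X,Y)_2=\Tr(XY^t)$ and $|X|^2=(X,X)_2$. The cofactor matrix is $\cof X$, and $\Div$ acts on rows.
\item[-] We write $\varrho(z)=1+|z|$.
\item[-] We fix $\mu\in C^\infty_c(B_1)$ with $\mu\ge0$ and $\int\mu=1$.
\item[-] We fix $\phi(x)=\eta(|x|)$, where $\eta$ is smooth and nonincreasing, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[3/2,\infty)$.
\item[-] Positive constants $c,C$ depend at most on $\Lambda$, unless otherwise stated.
\end{itemize}

\section{Preliminaries}\label{prel}

\subsection{Curvature of level sets}
We denote by $K$ and $\II$ the Gauss curvature and the second fundamental form of a surface in $\R^3$, and by $\kappa$ the curvature vector of a curve.

Let $\Sigma$ be a smooth compact surface in $\R^3$, each component of which has nonempty boundary. Then $\chi(\Sigma)$ is at most the number of boundary curves. By Fenchel's theorem each of these has total curvature at least $2\pi$. The geodesic curvature is at most $|\kappa|$ in absolute value, so the Gauss--Bonnet theorem gives
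\begin{equation}\label{GB}
\int_\Sigma K\le2\pi\chi(\Sigma)+\int_{\partial\Sigma}|\kappa|\le2\int_{\partial\Sigma}|\kappa| .
\end{equation}

\begin{lemma}\label{surf}
Let $\Sigma$ be a smooth embedded surface, relatively closed in $B_2$ and without compact components. Then
\[
\int_\Sigma\phi^2K\le4\int_\Sigma\phi\,|D\phi|\,(|\II|+1).
\]
\end{lemma}

\begin{proof}
For a.e. $r\in(1,2)$ the surface meets $\partial B_r$ transversally along a family $\Gamma_r$ of closed curves, and \eqref{GB} applies to $\Sigma\cap\overline{B_r}$.

Let $\vartheta$ be the angle between the unit normal $\nu$ of $\Sigma$ and $n=x/|x|$. Along $\Gamma_r$ the vector $\kappa$ lies in the plane spanned by $\nu$ and $n$. Moreover $|(\kappa,\nu)|\le|\II|$ and $|(\kappa,n)|=1/r\le1$. Hence $|\kappa|\le(|\II|+1)/\sin\vartheta$.

The tangential gradient of $|x|$ on $\Sigma$ has length $\sin\vartheta$. By Fubini's theorem and the coarea formula on $\Sigma$,
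\begin{align*}
\int_\Sigma\phi^2K&=\int_1^2|(\eta^2)'(r)|\int_{\Sigma\cap B_r}K\,dr
\le2\int_1^2|(\eta^2)'(r)|\int_{\Gamma_r}\frac{|\II|+1}{\sin\vartheta}\,dr\\
&\le2\int_\Sigma|D\phi^2|\,(|\II|+1).\qedhere
\end{align*}
\end{proof}

We define the smooth symmetric matrix field
\begin{equation}\label{E}
E(z)=\frac1{4\pi}\int\frac{(z-q)\otimes(z-q)}{|z-q|^3}\,\mu(q)\,dq .
\end{equation}
Since $\Div(z\otimes z/|z|^3)=z/|z|^3$, it satisfies
\begin{equation}\label{Eprop}
|E|\le C\varrho^{-1},\qquad|\Div E|\le C\varrho^{-2},\qquad\Div\Div E=\mu .
\end{equation}

\begin{lemma}\label{curv}
Let $u\in C^\infty(B_2)$ solve $(A(x),D^2u)_2=0$, with $A$ continuous and positive definite. Then
\[
\int\phi^2\,(\cof D^2u,E(Du))_2\,dx\le\frac1\pi\int\phi\,|D\phi|\,\big(|D^2u|+\varrho(Du)\big)\,dx .
\]
\end{lemma}

\begin{proof}
The function $\mu(q)\,\phi^2|D^2u|^2/|Du-q|$ is integrable in $(x,q)$, which justifies the uses of Fubini's theorem below. Fix $q\in B_1$ such that $\{Du=q\}$ is negligible and $\phi^2|D^2u|^2/|Du-q|$ is integrable. This is true for $\mu\,dq$-a.e. $q$. Put $v=u-(q,x)$.

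By Sard's theorem a.e. $t$ is a regular value of $v$. For such $t$, the surface $\{v=t\}$ has no compact component. Indeed, such a component would bound an open set $U\Subset B_2$. Since $v$ solves the same linear equation as $u$, the maximum principle would give $v\equiv t$ in $U$, and then $Dv=0$ on $\partial U$.

On $\{v=t\}$ we have
\[
K=\frac{(\cof D^2u\,Dv,Dv)}{|Dv|^4},\qquad|\II|\le\frac{|D^2u|}{|Dv|}.
\]
We integrate Lemma \ref{surf} in $t$ and use the coarea formula to get
\[
\int\phi^2\,\frac{(\cof D^2u\,(Du-q),Du-q)}{|Du-q|^3}\,dx\le4\int\phi\,|D\phi|\,\big(|D^2u|+|Du-q|\big)\,dx .
\]
Now multiply by $\mu(q)/4\pi$ and integrate in $q$.
\end{proof}

\subsection{Null Lagrangians}
The next lemma shows that the integrand in \eqref{quad} is a divergence when $\Div\Div S=0$, and bounds the potential.

\begin{lemma}\label{null}
Let $S$ be a smooth symmetric matrix field on $\R^3$ such that $\Div\Div S=0$ and
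\begin{equation}\label{Shyp}
|S(z)|+\int\frac{|\Div S(y)|}{|z-y|^2}\,dy\le\frac{L}{\varrho(z)}\qquad\text{for all }z .
\end{equation}
Then there are smooth vector fields $T_1,T_2,T_3$ on $\R^3$ with
\begin{equation}\label{Tb}
|T_i|+\varrho\,|\curl T_i|\le CL
\end{equation}
such that, for every smooth function $u$,
\begin{equation}\label{Tid}
(\cof D^2u,S(Du))_2=\sum_{i=1}^3\big(\curl\,[D^2u\,T_i(Du)],\,e_i\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=\Div S$ and
\[
b(z)=\frac1{4\pi}\int\frac{Z(y)\times(z-y)}{|z-y|^3}\,dy ,
\]
so that $|b|\le L/\varrho$. We claim that $b$ is smooth and $\curl b=Z$.

Let $b_r$ be defined in the same way from $\phi_rZ$, where $\phi_r=\phi(\cdot/r)$. Then $b_r\to b$ in $C^\infty_{\rm loc}$ as $r\to\infty$. Since $\Div Z=0$,
\[
\curl b_r=\phi_rZ+D\Big(\frac1{4\pi|\cdot|}*(Z,D\phi_r)\Big).
\]
By \eqref{Shyp} at $z=0$, the last term is $O(L/r)$ on compact sets. This proves the claim.

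Define $\tilde S_{ij}=S_{ij}-\sum_k\epsilon_{ijk}b_k$, where $\epsilon_{ijk}$ is the permutation symbol. The rows $\tilde S_i$ of $\tilde S$ are divergence free, and $|\tilde S|\le CL/\varrho$. Set
\[
T_i(z)=\int_0^1t\,\tilde S_i(tz)\times z\,dt .
\]
Then $|T_i|\le CL$ and
\[
\curl T_i(z)=\int_0^1\frac d{dt}\big(t^2\tilde S_i(tz)\big)\,dt=\tilde S_i(z),
\]
which gives \eqref{Tb}.

Finally, $D^2u\,T_i(Du)$ represents the pullback under $Du$ of the $1$-form $(T_i,dz)$. Its curl is therefore $\cof D^2u\,\tilde S_i(Du)$. The right-hand side of \eqref{Tid} thus equals $(\cof D^2u,\tilde S(Du))_2$. The antisymmetric part of $\tilde S$ does not contribute, because $\cof D^2u$ is symmetric.
\end{proof}

\subsection{A Green function}
Here $a$ is as in Definition \ref{def}, and $w(r)=a(1+r)^2$.

\begin{lemma}\label{green}
Let $\cC$ be a smooth symmetric matrix field on $\R^3$ with
\[
\Lambda^{-2}w(|z|)\,I\le\cC(z)\le\Lambda^2w(|z|)\,I .
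\]
Then there is a smooth solution $G$ of $-\Div(\cC\,DG)=\mu$ in $\R^3$ such that, for all $z$,
\begin{equation}\label{Gb}
\frac{c}{\varrho(z)\,w(|z|)}\le G(z)\le\frac{C}{\varrho(z)\,w(|z|)},
\end{equation}
\begin{equation}\label{Jb}
\int\frac{|\cC(y)\,DG(y)|}{|z-y|^2}\,dy\le\frac{C}{\varrho(z)} .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1} (Existence). For $v\in C^\infty_c([0,\infty))$ and $s\ge0$, integration by parts gives $\int_s^\infty v^2\,dr\le4\int_s^\infty r^2(v')^2\,dr$. The superlevel sets of $w$ are half-lines, so that
\begin{equation}\label{hardy}
\int w(|z|)\,\frac{v^2}{|z|^2}\,dz\le4\int w(|z|)\,|Dv|^2\,dz\qquad\text{for all }v\in C^\infty_c(\R^3).
\end{equation}
Hence the Lax--Milgram theorem provides a solution $G$ in the completion of $C^\infty_c(\R^3)$ with respect to the norm on the right. It is smooth, and testing with its negative part shows that $G\ge0$.

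\emph{Step 2} (Pointwise bounds). For $r\ge2$ let $A_r=\{r\le|z|\le2r\}$. On $\{r/2<|z|<4r\}$ the source vanishes and $\cC/w(r)$ is uniformly elliptic. By Harnack's inequality, $G$ is comparable with $t_r:=\min_{A_r}G$ on $\{3r/4\le|z|\le3r\}$.

Testing the equation with $\min\{G,t_r\}$ and using \eqref{hardy}, we find
\[
r\,w(r)\,t_r^2\le C\int w\,\frac{\min\{G,t_r\}^2}{|z|^2}\,dz\le C\,t_r .
\]
Testing it with $\phi(\cdot/r)$ and using Caccioppoli's inequality, we find
\[
1\le\frac{C\,w(r)}{r}\int_{A_r}|DG|\,dz\le C\,r\,w(r)\,t_r .
\]
These two inequalities give \eqref{Gb} for $|z|\ge2$. In $B_2$ the lower bound follows from the minimum principle. The upper bound follows from the $L^\infty$ estimate for uniformly elliptic equations with bounded source.

\emph{Step 3} (Gradient bound). Let $J=\cC\,DG$. Fix $z$ and write $\varrho=\varrho(z)$. On $B_{\varrho/2}(z)$ the matrix $\cC/w(|z|)$ is uniformly elliptic and $\mu\le C\varrho^{-3}$. The De Giorgi--Nash estimate and \eqref{Gb} give, for some $\beta=\beta(\Lambda)\in(0,1)$,
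\[
\operatorname*{osc}_{B_{2t}(z)}G\le\frac{C}{\varrho\,w(|z|)}\Big(\frac t\varrho\Big)^{\beta}\qquad\text{for }0<t\le\varrho/8 .
\]
By Caccioppoli's inequality,
\begin{equation}\label{morrey}
\int_{B_t(z)}|J|\,dy\le C\,\frac{t^2}{\varrho}\Big(\frac t\varrho\Big)^{\beta}\qquad\text{for }0<t\le\varrho/8 .
\end{equation}
Summing over dyadic values of $t$ shows that $B_{\varrho/8}(z)$ contributes at most $C/\varrho$ to \eqref{Jb}.

Covering dyadic annuli centred at the origin by boundedly many balls, we also deduce from \eqref{morrey} that $\int_{B_r(0)}|J|\le Cr$ for $r\ge1$. Therefore the complement of $B_{\varrho/8}(z)$ contributes at most $C\sum_{j\ge0}(2^j\varrho)^{-2}\,2^j\varrho\le C/\varrho$.
\end{proof}

\section{Degenerate equations in dimension three}\label{deg}

\subsection{The smooth setting}
In this subsection $F\in C^\infty(\R^3)$ satisfies
\begin{equation}\label{Hs}
\Lambda^{-1}a(1+|z|)\,I\le D^2F(z)\le\Lambda\,a(1+|z|)\,I ,
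\end{equation}
with $a$ as in Definition \ref{def}. Everything rests on the following pointwise inequality.

\begin{proposition}\label{key}
There are smooth vector fields $T_1,T_2,T_3$ on $\R^3$, with $|T_i|+\varrho\,|\curl T_i|\le C$, such that every smooth solution of \eqref{eq} satisfies
\begin{equation}\label{keyineq}
c\,\frac{|D^2u|^2}{1+|Du|}\le(\cof D^2u,E(Du))_2-\sum_{i=1}^3\big(\curl\,[D^2u\,T_i(Du)],\,e_i\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\cC=\cof D^2F$. Each eigenvalue of $\cC$ is the product of two eigenvalues of $D^2F$, so Lemma \ref{green} applies. With the function $G$ provided there, put
\[
S=G\,\cC+E .
\]
The Piola identity $\Div\cC=0$ gives $\Div S=\cC\,DG+\Div E$. Hence
\[
\Div\Div S=-\mu+\mu=0 .
\]
By \eqref{Eprop}, \eqref{Gb} and \eqref{Jb}, condition \eqref{Shyp} holds with $L=C$. Let $T_i$ be the fields of Lemma \ref{null}. By \eqref{Tid}, the right-hand side of \eqref{keyineq} equals
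\[
-G(Du)\,(\cof D^2u,\cC(Du))_2 .
\]

Write $M=D^2u$ and $P=D^2F(Du)$. The equation says that $\Tr(PM)=0$. Since $\cof(PM)=\cof P\,\cof M$, we have
\begin{align*}
-(\cof M,\cof P)_2&=-\Tr\cof(PM)=\tfrac12\Big(\Tr\big((PM)^2\big)-\big(\Tr(PM)\big)^2\Big)\\
&=\tfrac12\,|P^{1/2}MP^{1/2}|^2\ge\frac{a(1+|Du|)^2}{2\Lambda^2}\,|M|^2 .
\end{align*}
The lower bound in \eqref{Gb} concludes the proof.
\end{proof}

\begin{theorem}\label{smooth}
If $u\in C^\infty(B_{2R})$ solves \eqref{eq}, then
\[
\int_{B_R}\frac{|D^2u|^2}{1+|Du|}\,dx\le\frac C{R^2}\int_{B_{2R}}(1+|Du|)\,dx .
\]
\end{theorem}

\begin{proof}
Replacing $u$ by $u(x_0+Rx)/R$, we may assume that $R=1$ and that the balls are centred at the origin. Multiply \eqref{keyineq} by $\phi^2$ and integrate. We estimate the first term on the right by Lemma \ref{curv}. We integrate the second one by parts and use $|T_i|\le C$. This yields
\[
\int\phi^2\,\frac{|D^2u|^2}{1+|Du|}\,dx\le C\int\phi\,|D\phi|\,\big(|D^2u|+1+|Du|\big)\,dx .
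\]
By Young's inequality, the term containing $D^2u$ can be absorbed on the left.
\end{proof}

\subsection{Local minimizers}\label{locmin}

\begin{proof}[Proof of Theorem \ref{main}]
Subtracting an affine function from $F$ does not change the local minimizers, so we assume $F(0)=0$ and $DF(0)=0$. Then \eqref{H} shows that $F$ is strictly convex and comparable with $|z|^2a(|z|)$. In particular $u\in W^{1,2}_{\rm loc}(\Omega)$.

\emph{Step 1} (Regularization of $F$). Let $\varphi$ be a standard radial mollifier, positive in $B_1$, and let $F_\eps=F*\varphi_\eps$ for $\eps\in(0,1)$. If $(y,z)\le0$ and $|y|\ge\eps/2$, then $|z-y|\ge(\eps+|z|)/3$. Since $a$ is monotone and doubling, we get
\begin{equation}\label{Feps}
c\,a(\eps+|z|)\,I\le D^2F_\eps(z)\le C\,a(\eps+|z|)\,I .
\end{equation}
Moreover, by Jensen's inequality and Taylor's formula,
\begin{equation}\label{Fcomp}
F\le F_\eps\le F+C\eps^2\,(F+a(1)).
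\end{equation}

\emph{Step 2} (Approximating problems). Fix a ball $B$ with $B_{2R}\Subset B\Subset\Omega$, and let $g_\eps=u*\varphi_\eps$ for small $\eps$. Smooth data on a sphere satisfy the bounded slope condition. Hence there is $u_\eps\in C^\infty(\overline B)$ with
\[
\Div(DF_\eps(Du_\eps))=0\ \text{ in }B,\qquad u_\eps=g_\eps\ \text{ on }\partial B
\]
(see \cite[Theorem 11.5]{GT}). By convexity, the $F_\eps$-energy of $u_\eps$ does not exceed that of $g_\eps$. Then \eqref{Fcomp} and Jensen's inequality give
\[
\limsup_{\eps\to0}\int_BF(Du_\eps)\,dx\le\limsup_{\eps\to0}\int_BF_\eps(Dg_\eps)\,dx\le\int_BF(Du)\,dx .
\]
Thus $(u_\eps)$ is bounded in $W^{1,2}(B)$. Any weak limit point lies in $u+W^{1,2}_0(B)$ and has energy at most that of $u$. By strict convexity it equals $u$, so that $u_\eps\rightharpoonup u$ in $W^{1,2}(B)$.

\emph{Step 3} (Uniform estimate). The function $u_\eps/\eps$ solves \eqref{eq} for the integrand $\eps^{-2}F_\eps(\eps z)$. By \eqref{Feps}, this integrand satisfies \eqref{Hs} with $a(\eps\,\cdot)$ in place of $a$ and with a constant depending only on $\Lambda$. Theorem \ref{smooth} gives
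\begin{equation}\label{unif}
\int_{B_r}\frac{|D^2u_\eps|^2}{\eps+|Du_\eps|}\,dx\le\frac C{r^2}\int_{B_{2r}}(\eps+|Du_\eps|)\,dx\qquad\text{whenever }B_{2r}\subseteq B .
\end{equation}

\emph{Step 4} (Passage to the limit). Let $W_\eps=(\eps+|Du_\eps|)^{-1/2}Du_\eps$. Then $|DW_\eps|^2$ is bounded by the integrand on the left of \eqref{unif}. Along a subsequence, $W_\eps$ therefore converges weakly in $W^{1,2}_{\rm loc}(B)$ and almost everywhere. It follows that $Du_\eps$ converges almost everywhere, and by Step 2 its limit is $Du$. Hence $W_\eps\to W$, and $Du_\eps\to Du$ in $L^1(B)$ by Vitali's theorem.

By lower semicontinuity, \eqref{unif} gives the bound for $DW$ in \eqref{mainest}. Since $Du=|W|\,W$, the chain rule shows that $Du\in W^{1,1}_{\rm loc}(\Omega)$ and
\begin{equation}\label{chain}
|D^2u|\le2\,|Du|^{1/2}\,|DW| .
\end{equation}
This completes the proof of \eqref{mainest}.

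Finally we recall the classical gradient estimate: for some $\beta=\beta(\Lambda)>0$,
\begin{equation}\label{lieb}
\|Du\|_{L^\infty(B_R)}+R^\beta[Du]_{C^{\beta}(B_R)}\le\frac C{R^3}\int_{B_{2R}}|Du|\,dx .
\end{equation}
For $u_\eps$ it follows from \cite[Lemma 5.1]{Li}, once $a(\eps+\cdot)$ is replaced by an equivalent smooth function; the usual interpolation argument lowers the exponent on the right to $1$. The estimate then passes to the limit. In particular $Du$ is locally bounded, and \eqref{chain} gives $u\in W^{2,2}_{\rm loc}(\Omega)$.
\end{proof}

\subsection{Examples}

\begin{example}[Anisotropic $p$-Laplacians]
Let $H:\R^3\to[0,\infty)$ be positively $1$-homogeneous, with $H^2$ uniformly convex and of class $C^{1,1}$, and let $p\ge2$. For $F=H^p/p$ we have
\[
D^2F=H^{p-2}\big(\tfrac12D^2H^2+(p-2)\,DH\otimes DH\big),
\]
so $F$ is admissible with $a(t)=t^{p-2}$. Thus solutions of the Finsler $p$-Laplace equation in $\R^3$ belong to $W^{2,2}_{\rm loc}$ for every $p\ge2$. In this case the Green function with pole at the origin is a multiple of $H^{3-2p}$.
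\end{example}

\begin{example}[Non-homogeneous and rough integrands]
Sums of admissible integrands are admissible. This covers
\[
F(z)=\sum_{i=1}^k|A_iz|^{p_i},\qquad p_i\ge2,\quad\det A_i\ne0 .
\]
Next, let $p\ge2$ and let $\chi_j\in C^{1,1}$, $j\in\mathbb Z$, be supported in $\{1<|z|<2\}$, with $|D^2\chi_j|\le1/2$. Then
\[
F(z)=\frac{|z|^p}p+\sum_{j\in\mathbb Z}2^{jp}\chi_j(2^{-j}z)
\]
is admissible. Its Hessian may be discontinuous, and its behaviour at different scales is unrelated.
\end{example}

\begin{example}[Source terms]\label{rhs}
The function $u=|x_1|^{p'}/p'$, with $p'=p/(p-1)$, solves $\Delta_pu=1$. Its stress field is linear. However, $|D^2u|$ is a multiple of $|x_1|^{(2-p)/(p-1)}$, which is not locally square integrable if $p\ge3$.
\end{example}

\section{Applications}\label{app}

\subsection{Higher integrability}

\begin{proof}[Proof of Theorem \ref{higher}]
We claim that, for all $B_{4R}\Subset\Omega$ and all $\xi\in\R^3$,
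\begin{equation}\label{cacc}
\int_{B_R}|DW|^2\,dx\le\frac C{R^2}\int_{B_{4R}}|W-\xi|^2\,dx .
\end{equation}
Let $\delta\in(0,1)$ be a constant to be chosen in terms of $\Lambda$. If
\[
\int_{B_{4R}}|W-\xi|^2\,dx\ge\delta\,|\xi|^2\,|B_{4R}|,
\]
then \eqref{cacc} follows from \eqref{mainest}, because $|Du|=|W|^2$.

Otherwise, the mean of $|Du|$ on $B_{4R}$ is at most $4|\xi|^2$. By \eqref{lieb}, the rescaled field $W(x_0+R\,\cdot)/|\xi|$, where $x_0$ is the centre of $B_R$, has a modulus of continuity on $B_2$ depending only on $\Lambda$. For $\delta$ small enough we deduce that $|W-\xi|\le|\xi|/10$ in $B_{2R}$. With $q=|\xi|\,\xi$, this implies
\[
|Du-q|\le3\,|\xi|\,|W-\xi|\le|q|/2\qquad\text{in }B_{2R}.
\]
On $B_{|q|/2}(q)$ the matrix $D^2F/a(|q|)$ is uniformly elliptic. The difference quotient method therefore gives
\[
\int_{B_R}|D^2u|^2\,dx\le\frac C{R^2}\int_{B_{2R}}|Du-q|^2\,dx .
\]
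Dividing by $|q|=|\xi|^2$ we obtain \eqref{cacc}.

Now take for $\xi$ the mean of $W$ on $B_{4R}$. The Sobolev--Poincar\'e inequality turns \eqref{cacc} into a reverse H\"older inequality for $|DW|$, with exponents $2$ and $6/5$. Gehring's lemma gives $DW\in L^m_{\rm loc}$ for some $m=m(\Lambda)>2$. By \eqref{chain} and \eqref{lieb}, the same holds for $D^2u$.
\end{proof}

\subsection{The Dirichlet problem}
In this subsection constants may also depend on $\Omega$. We denote by $n$ the outer normal and by $\nabla$ the tangential gradient on $\partial\Omega$. For a function $\gamma$ on $\partial\Omega$, we regard $\nabla\gamma$ as a map into $\R^3$ and write $\nabla^2\gamma$ for its tangential derivative.

\begin{lemma}\label{bdry}
Let $F$ satisfy \eqref{Hs}, and let $v\in C^\infty(\overline\Omega)$ solve \eqref{eq} with trace $\gamma$. Then
\[
\int_\Omega\frac{|D^2v|^2}{1+|Dv|}\,dx\le C\int_{\partial\Omega}\Big[1+|Dv|+|\nabla^2\gamma|\,\log\Big(2+\frac{|Dv|}{1+|\nabla\gamma|}\Big)\Big].
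\]
\end{lemma}

\begin{proof}
We integrate \eqref{keyineq} over $\Omega$ and estimate the two terms on the right.

For the first one, fix $q\in B_1$ as in Lemma \ref{curv} and let $\gamma_q=\gamma-(q,x)$. For a.e. $t$, the set $\{v-(q,x)=t\}$ is a smooth compact surface with boundary $\{\gamma_q=t\}$. It has no closed components, by the maximum principle and the convexity of $\Omega$. Its boundary curves satisfy
\[
|\kappa|\le C+\frac{|\nabla^2\gamma_q|}{|\nabla\gamma_q|}.
\]
We apply \eqref{GB}, use the coarea formula in $\Omega$ and on $\partial\Omega$, and average in $q$. This gives
\[
\int_\Omega(\cof D^2v,E(Dv))_2\,dx\le C\int_{\partial\Omega}\big(1+|\nabla\gamma|+|\nabla^2\gamma|\big).
\]

For the second term, define on $\partial\Omega\times\R$ the map and the $2$-form
\[
\Xi(x,t)=\nabla\gamma(x)+t\,n(x),\qquad\Theta=\sum_{i=1}^3\Xi^*(T_i,dz)\wedge dx_i .
\]
On $\partial\Omega$ we have $Dv=\Xi(x,\partial_nv)$. By Stokes' theorem, the second term is, up to sign, the integral of $\Theta$ over the graph of $\partial_nv$. Using Stokes' theorem once more, we bound it by the integral of $|\Theta|$ over $\{t=0\}$ plus that of $|d\Theta|$ over the region between $\{t=0\}$ and the graph.

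The restriction of $\Theta$ to $\{t=0\}$ is bounded by $C|\nabla^2\gamma|$. The $3$-form $d\Theta$ contains exactly one factor $dt$, and $|\Xi|^2=|\nabla\gamma|^2+t^2$. The bound for $\curl T_i$ therefore gives
\[
|d\Theta|\le C\,\frac{|\nabla^2\gamma|+|t|}{1+|\nabla\gamma|+|t|}.
\]
Integrating over $|t|\le|Dv|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $F_\eps$ be as in Section \ref{locmin}, and let $u_\eps\in C^\infty(\overline\Omega)$ be the corresponding solution with trace $g$. The bounded slope condition gives $|Du_\eps|\le L$, with $L=L(\Omega,g)$. Applying Lemma \ref{bdry} to $u_\eps/\eps$ and multiplying by $\eps$, we get
\begin{equation}\label{last}
\int_\Omega\frac{|D^2u_\eps|^2}{\eps+|Du_\eps|}\,dx\le C\int_{\partial\Omega}\Big[1+L+|\nabla^2g|\,\log\Big(2+\frac L{|\nabla g|}\Big)\Big].
\end{equation}
The last term is read as zero on $\{\nabla g=0\}$, where $\nabla^2g=0$ almost everywhere.

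The right-hand side of \eqref{last} is finite. Indeed, let $h$ be a Cartesian component of $\nabla g$. Integrating by parts on $\partial\Omega$ gives
\[
\int_{\{h\ne0\}}|h|^{-1/2}\,|\nabla h|^2\le2\int_{\partial\Omega}|h|^{1/2}\,|\Delta_{\partial\Omega}h|<\infty ,
\]
while the logarithm in \eqref{last} is at most $C\,(1+(L/|h|)^{1/4})$.

Hence $(u_\eps)$ is bounded in $W^{2,2}(\Omega)$. A subsequence converges weakly in this space, with gradients converging almost everywhere. The limit is a Lipschitz solution of \eqref{eq} with trace $g$. By strict convexity it is the minimizer $u$. The asserted estimate follows from \eqref{last} by lower semicontinuity, as in Step 4 of Section \ref{locmin}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BI} B. Bojarski, T. Iwaniec, \emph{$p$-harmonic equation and quasiregular mappings}, Banach Center Publ. 19 (1987), 25--38.

\bibitem{CG} L. A. Caffarelli, C. E. Guti\'errez, \emph{Properties of the solutions of the linearized Monge--Amp\`ere equation}, Amer. J. Math. 119 (1997), 423--465.

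\bibitem{Ce} A. Cellina, \emph{The regularity of solutions to some variational problems, including the $p$-Laplace equation for $2\le p<3$}, ESAIM Control Optim. Calc. Var. 23 (2017), 1543--1553.

\bibitem{CM} A. Cianchi, V. Maz'ya, \emph{Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. 229 (2018), 569--599.

\bibitem{DS} L. Damascelli, B. Sciunzi, \emph{Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations}, J. Differential Equations 206 (2004), 483--515.

\bibitem{DPZZ} H. Dong, F. Peng, Y. R.-Y. Zhang, Y. Zhou, \emph{Hessian estimates for equations involving $p$-Laplacian via a fundamental inequality}, Adv. Math. 370 (2020), 107212.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GM} U. Guarnotta, S. Mosconi, \emph{A general notion of uniform ellipticity and the regularity of the stress field for elliptic equations in divergence form}, arXiv:2105.12546.

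\bibitem{HS} A. Haarala, S. Sarsa, \emph{Global second order Sobolev-regularity of $p$-harmonic functions}, arXiv:2204.13550.

\bibitem{Il} T. Ilmanen, \emph{Singularities of mean curvature flow of surfaces}, preprint, 1995.

\bibitem{K1} S. Kim, \emph{An effective improvement of weighted second-order regularity for scalar $p$-Laplace equations}, arXiv:2611.38914.

\bibitem{K2} S. Kim, \emph{Sharp source thresholds and higher-order Sobolev regularity for degenerate elliptic equations}, arXiv:2612.09698.

\bibitem{Li} G. M. Lieberman, \emph{The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations 16 (1991), 311--361.

\bibitem{LSW} W. Littman, G. Stampacchia, H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 43--77.

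\bibitem{MW} J. J. Manfredi, A. Weitsman, \emph{On the Fatou theorem for $p$-harmonic functions}, Comm. Partial Differential Equations 13 (1988), 651--668.

\bibitem{Sa} S. Sarsa, \emph{Note on an elementary inequality and its application to the regularity of $p$-harmonic functions}, arXiv:2009.10102.

\bibitem{St} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022), 259--269.

\end{thebibliography}

\end{document}
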